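\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Fus}{\mathcal{F}us}
\DeclareMathOperator{\Hom}{Hom}
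\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem{thm}{Theorem$^*$}[section]
\newtheorem{lem}[thm]{Lemma$^*$}
\newtheorem{prop}[thm]{Proposition$^*$}
\newtheorem{cor}[thm]{Corollary$^*$}
\newtheorem{thm0}[thm]{Theorem}
\newtheorem{lem0}[thm]{Lemma}
\newtheorem{prop0}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Center functors and modular extensions]{Center functors and modular extensions of $E_m$-fusion higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a functor between separable $n$-categories is full on $j$-morphisms if and only if its adjoint is full on $(n+1-j)$-morphisms. From this duality we derive, for every $m$, a double centralizer theorem for $E_m$-fusion $n$-categories, the functoriality of the $E_m$-center, and the classification of modular extensions by equivalences of centers. Each holds under a hypothesis that is also necessary. We also show that there are infinitely many invertible separable $(4k-1)$-categories for every $k\ge1$.
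\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{KZ24}, Kong and Zheng proved two structural theorems on higher fusion categories. The $E_1$-center is a functor, and the modular extensions of a braided fusion $n$-category are classified by equivalences of $E_1$-centers. Both are obtained by delooping to the $E_0$-setting. The difficulty is to show that centralizers survive the delooping. This was done for $E_1$- and $E_2$-monoidal categories, and \cite[Remark 4.40]{KZ24} points out that the argument is hard to carry to $E_m$ with $m>2$.

The aim of this paper is to settle both theorems for all $m$ and $n$. We find the exact condition under which each of them holds. The results and their relation to earlier work are summarized below.

\smallskip
\textbf{Duality.} Section \ref{sec:full} supplies the main tool. Call a functor between separable $n$-categories $j$-full if it is surjective on $j$-morphisms up to condensation, where $(n+1)$-full means faithful. A functor is $j$-full if and only if its adjoint is $(n+1-j)$-full (see Theorem \ref{thm:duality}). For the unit of a nondegenerate fusion category this is a form of remote detectability \cite{JF22}. That case is closely related to the higher $S$-matrices announced by Johnson-Freyd and Reutter \cite{Re22}. We need the statement for arbitrary functors, and we prove it with adjunctions alone.

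\smallskip
\textbf{Centralizers.} These are treated in Section \ref{sec:cent}. M\"uger's double centralizer theorem \cite{Mu03} concerns full subcategories of a modular category. We show that an $E_m$-monoidal functor into a nondegenerate $E_m$-fusion $n$-category identifies its source with its double centralizer if and only if it is $j$-full for the top $m$ values of $j$ (see Theorem \ref{thm:double}). As a result, perfect pairings can be delooped for every $m$ (see Corollary \ref{cor:pairing}). This is the step that was missing in \cite{KZ24}.

\smallskip
\textbf{Center functors.} In Section \ref{sec:center} we determine when $\FZ_m(\CA)$ is nondegenerate. For $m\le n+1$ this happens if and only if $\Omega^{n+1-m}\FZ_m(\CA)$ is trivial (see Theorem \ref{thm:center}). On this class of categories, $\FZ_m$ is a symmetric monoidal functor (see Theorem \ref{thm:functor}). The case $m=1$ is the center functor of \cite{KZ18,KZ24}.

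\smallskip
\textbf{Modular extensions.} Section \ref{sec:mext} contains the main result, Theorem \ref{thm:mext}. Let $\CA$ be an $E_m$-fusion $n$-category on which an $E_{m+1}$-fusion $n$-category $\CE$ acts centrally, where $m\ge2$. If $\CE$ has no nontrivial operators of dimension $\le m-2$, then the modular extensions of $\CA$ correspond bijectively to the equivalences between $\FZ_{m-1}(\Sigma\CE)$, suitably reversed, and $\FZ_{m-1}(\Sigma\CA)$ that respect $\CE$. Otherwise $\CA$ has no modular extension, although such equivalences may exist. For $m=2$ the condition is automatic, and we recover the correspondence conjectured in \cite{KLWZZ20} and proved in \cite{JFR24} for $n=1$ and in \cite{KZ24} for all $n$.

\smallskip
\textbf{Chiral categories.} The failure of the $E_1$-center functor to be an equivalence is measured by invertible separable $N$-categories. Nontrivial ones are known for $N=3,4,5$ \cite{DMNO13,KZ24,JFY22}. In Section \ref{sec:chiral} we construct infinitely many for each $N\equiv3\pmod4$ (see Theorem \ref{thm:chiral}). So the center functor fails to be full, and fails to be faithful, in infinitely many dimensions. We do not settle the other residues of $N$.

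\medskip
We work over $\C$ and follow the notation of \cite{KZ22,KZ24}. All categories are additive and $\C$-linear, and all functors are linear.

\medskip
\noindent\textbf{Disclaimer}: Section \ref{sec:full} does not use condensation completion. The later sections are set in the framework of \cite{GJF19,JF22,KZ22,KZ24}, which assumes a theory of (co)limits in weak $n$-categories without fixing a model. As in \cite{KZ24}, a star marks the statements that depend on this framework. We make no further assumption.

\section{Full morphisms} \label{sec:full}

In the first subsection we define $j$-fullness and express it through units and counits. In the second we compare a morphism with its adjoint.

\subsection{Locally semisimple $n$-categories}

\begin{defn}
A {\em locally semisimple} $0$-category is a finite-dimensional vector space. A {\em locally semisimple} $1$-category is a semisimple category whose simple objects have endomorphism algebra $\C$. For $n\ge2$, an $n$-category is {\em locally semisimple} if its hom categories are locally semisimple, every 1-morphism has both adjoints, and every object is a finite direct sum of simple objects. Here $s$ is {\em simple} if $\Id_s$ is simple in $\End(s)$.
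\end{defn}

A family of functors with a common source is {\em conservative} if no nonzero object is killed by all of them. An object $z$ is a {\em generator} if $\Hom(z,y)\ne0$ for all $y\ne0$. For $n\ge2$ and a 1-morphism $f:a\to b$, we write
$$u_f:\Id_a\to f^Rf, \qquad v_f:ff^R\to\Id_b$$
for the unit and the counit. They are 1-morphisms of the $(n-1)$-categories $\End(a)$ and $\End(b)$. Juxtaposition denotes composition of 1-morphisms and whiskering, and a dot denotes vertical composition of 2-morphisms.

\begin{lem0} \label{lem:schur}
Let $\CC$ be a locally semisimple $n$-category, $n\ge1$.
\begin{enumerate}
\item Let $k:z\to s$ be nonzero with $s$ simple. If a functor $T$ satisfies $T(s)\ne0$, then $T(k)\ne0$.
\item If $z$ is a generator and $h:w\to b$ is nonzero, then $hk\ne0$ for some $k:z\to w$.
\item A conservative family on $\CC$ induces a conservative family on every hom category.
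\end{enumerate}
\end{lem0}
\begin{proof}
(1) For $n=1$, $k$ is a split epimorphism. For $n\ge2$, $v_k$ is a nonzero morphism to the simple object $\Id_s$. By induction $T(v_k)\ne0$, hence $T(k)T(k^R)\ne0$.

(2) We may replace $w$ by a simple summand $s$ on which $h$ is nonzero. Choose a nonzero $k:z\to s$. For $n=1$, $k$ is a split epimorphism. For $n\ge2$, apply (1) to $v_k$ and the functor $h\circ-:\End(s)\to\Hom(s,b)$ to get $hkk^R\ne0$.

(3) A nonzero 1-morphism has a nonzero component with simple target. Apply (1) to it.
\end{proof}

\begin{defn}
Let $F$ be a functor between locally semisimple $n$-categories. For $n=0$, $F$ is {\em $0$-full} if it is surjective and {\em $1$-full} if it is injective. For $n\ge1$, $F$ is {\em $0$-full} if $\Hom(Fx,y)=0$ for all $x$ implies $y=0$. It is {\em $j$-full}, where $1\le j\le n+1$, if all the functors $\Hom(x,x')\to\Hom(Fx,Fx')$ are $(j-1)$-full.

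A 1-morphism $f:a\to b$ of a locally semisimple $n$-category is {\em $j$-full}, where $0\le j\le n$, if the functor $f\circ-:\Hom(z,a)\to\Hom(z,b)$ is $j$-full for every $z$. For $j$ outside these ranges the conditions are void.
\end{defn}

\begin{exam}
For $n=1$, the $0$-, $1$- and $2$-full functors are the dominant, the full and the faithful ones. The $0$- and $1$-full morphisms are the epimorphisms and the monomorphisms. For $n\ge1$, a functor with a right adjoint is $0$-full if and only if the right adjoint is conservative.
\end{exam}

\begin{lem0} \label{lem:unit}
Let $f:a\to b$ be a 1-morphism of a locally semisimple $n$-category.
\begin{enumerate}
\item $f$ is $0$-full if and only if $hf\ne0$ for every nonzero $h:b\to z$.
\item For $n\ge2$ and $1\le j\le n$, $f$ is $j$-full if and only if $u_f$ is $(j-1)$-full.
\item For $n\ge2$, $f$ is $0$-full if and only if $v_f$ is $0$-full.
\end{enumerate}
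\end{lem0}
\begin{proof}
A functor $T$ with a left adjoint preserves $j$-full morphisms, because $\Hom(z,T-)\simeq\Hom(T^Lz,-)$. In particular, whiskering preserves them.

(1) This is clear for $n=1$. For $n\ge2$, $f$ is $0$-full if and only if all the functors $f^R\circ-$ are conservative, and $f^Rh^R\simeq(hf)^R$.

(2) For $k,l:z\to a$, the functor $\Hom(k,l)\to\Hom(fk,fl)\simeq\Hom(k,f^Rfl)$ is composition with $u_fl$. Thus $f$ is $j$-full if and only if $u_fl$ is $(j-1)$-full for all $l$. Take $l=\Id_a$ for one direction and use whiskering for the other.

(3) Suppose that $v_f$ is $0$-full and $hf=0$. Then $hv_f:0\to h$ is $0$-full, so $h=0$. Conversely, suppose that $f$ is $0$-full and let $\alpha:\Id_b\to k$ be nonzero. Since $f^R\circ-$ is conservative, $f^R\alpha\ne0$ by Lemma \ref{lem:schur}(3). Under $\Hom(ff^R,k)\simeq\Hom(f^R,f^Rk)$, the morphism $\alpha\cdot v_f$ corresponds to $f^R\alpha$, so it is nonzero. Now apply (1) to $v_f$.
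\end{proof}

\begin{prop0} \label{prop:reflect}
$(1)$ Functors between locally semisimple $n$-categories preserve $j$-full 1-morphisms, and conservative families reflect them.
$(2)$ If $z$ is a generator, then $f$ is $j$-full if and only if the functor $\Hom(z,f)$ is $j$-full.
\end{prop0}
\begin{proof}
(1) For $n=1$ this holds because kernels and cokernels are direct summands. Functors preserve units and counits, so the general case follows by induction from Lemma \ref{lem:unit}(2)(3) and Lemma \ref{lem:schur}(3).

(2) For $n=1$, apply (1) to $\Hom(z,-)$. Let $n\ge2$ and suppose that $\Hom(z,f)$ is $j$-full. If $j\ge1$, then $u_fl$ is $(j-1)$-full for all $l:z\to a$. The functors $-\circ l$ form a conservative family on $\End(a)$ by Lemma \ref{lem:schur}(2). So $u_f$ is $(j-1)$-full and $f$ is $j$-full. If $j=0$ and $h:w\to b$ is nonzero, choose $k:z\to w$ with $hk\ne0$. Then $f^Rhk\ne0$, so $f^Rh\ne0$. The other direction holds by definition.
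\end{proof}

\subsection{Duality}

\begin{lem0} \label{lem:exchange}
Let $f:a\to b$ be a 1-morphism of a locally semisimple $n$-category, $n\ge3$. Write $g=f^R$, $u=u_f$ and $v=v_f$.
\begin{enumerate}
\item $f$ is right adjoint to $g$, with unit $v^R$ and counit $u^R$.
\item There is an equivalence $\Phi:\End(gf)\to\End(fg)$ that carries the counit $v_u:u\cdot u^R\to\Id_{gf}$ to an arrow isomorphic to the unit $u_v:\Id_{fg}\to v^R\cdot v$.
\end{enumerate}
\end{lem0}
\begin{proof}
(1) Take right adjoints of the triangle identities for $u$ and $v$.

(2) The adjunctions $f\dashv g$ and $g\dashv f$ give equivalences
$$\Hom(gf,gf)\simeq\Hom(fgf,f)\simeq\Hom(fg,fg),$$
by $\alpha\mapsto(vf)\cdot(f\alpha)$ and $\beta\mapsto(\beta g)\cdot(fgv^R)$. Let $\Phi$ be their composite. We compute in the homotopy 2-category of $\End(b)$. Put
$$P=vfg,\quad P'=fgv:fgfg\to fg,\qquad Q=fug:fg\to fgfg.$$
Then $\Phi(\alpha)=P\cdot(f\alpha g)\cdot P'^R$, and the triangle identities give $P\cdot Q\simeq\Id\simeq P'\cdot Q$. The arrow
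$$\Phi(v_u):P\cdot Q\cdot Q^R\cdot P'^R\to P\cdot P'^R$$
is induced by the counit of $Q$.

Let $\chi:v\cdot P\simeq v\cdot P'$ be the interchange isomorphism. Its mate is
$$\chi^\flat:P\cdot P'^R\to v^R\cdot v\cdot P\cdot P'^R\simeq v^R\cdot v\cdot P'\cdot P'^R\to v^R\cdot v.$$
Now $\chi$ is the naturality isomorphism, at the morphism $v$, of the pseudonatural transformation $v\circ-$ from $fg\circ-$ to the identity functor of $\End(b)$. Hence $\chi^\flat$ is invertible: its inverse is the naturality isomorphism at $v^R$.

Applying the counit of $Q$ first or last makes no difference, so $\chi^\flat\circ\Phi(v_u)$ is the mate of
$$\chi\cdot Q:v\cdot(P\cdot Q)\simeq v\cdot(P'\cdot Q)$$
with respect to the adjunctions for $P'\cdot Q$ and $v$. Identify $P\cdot Q$ and $P'\cdot Q$ with the identity. Then $\chi\cdot Q$ becomes an automorphism $\theta$ of $v$, whose mate is $(v^R\cdot\theta)\circ u_v$. Thus $\Phi(v_u)$ and $u_v$ differ by isomorphisms of their sources and targets.
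\end{proof}

\begin{thm0} \label{thm:duality}
Let $f$ be a 1-morphism of a locally semisimple $n$-category, $n\ge2$.
\begin{enumerate}
\item For $0\le j\le n$, $f$ is $j$-full if and only if $f^R$ is $(n-j)$-full.
\item For $0\le j\le n-1$, $f$ is $j$-full if and only if $v_f$ is $j$-full.
\end{enumerate}
\end{thm0}
\begin{proof}
We prove both claims by induction on $n$, with $g,u,v$ as in Lemma \ref{lem:exchange}. The case $j=0$ of (2) is Lemma \ref{lem:unit}(3).

Let $n=2$. For each $z$, the functor $F=\Hom(z,f)$ between semisimple categories has the right adjoint $G=\Hom(z,g)$. Form the matrix $\dim\Hom(Fx,y)$, with rows indexed by simple $x$ and columns by simple $y$. Then $F$ is $0$-full if and only if no column vanishes, and $2$-full if and only if no row vanishes. It is $1$-full if and only if all row sums and column sums are at most $1$. The matrix of $G$ is the transpose, which proves (1). Moreover, $G$ is full if and only if all the counits $vh:fgh\to h$ are monomorphisms. This holds for all $z$ if and only if $v$ is a monomorphism, which proves (2).

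Let $n\ge3$. For $1\le j\le n-1$ we have
\begin{align*}
f\text{ is $j$-full}
&\iff u\text{ is $(j-1)$-full} &&\text{by Lemma \ref{lem:unit}(2)}\\
&\iff v_u\text{ is $(j-1)$-full} &&\text{by induction}\\
&\iff u_v\text{ is $(j-1)$-full} &&\text{by Lemma \ref{lem:exchange}(2)}\\
&\iff v\text{ is $j$-full} &&\text{by Lemma \ref{lem:unit}(2).}
\end{align*}
This proves (2). For $0\le j\le n-1$, by induction $v$ is $j$-full if and only if $v^R$ is $(n-1-j)$-full. Since $v^R=u_g$, this holds if and only if $g$ is $(n-j)$-full. So (1) holds for $j\le n-1$. For $j=n$, apply the case $j=0$ to $g$, whose right adjoint is $f$.
\end{proof}

\begin{rem}
Lemma \ref{lem:schur} is a version of the categorical Schur lemma of \cite{DR18,JF22}. Lemma \ref{lem:exchange} is a variant of Lurie's exchange principle \cite[Section 3.4]{Lur09}.
\end{rem}

\section{Centralizers} \label{sec:cent}

We now apply the duality to separable categories. The first subsection translates statements on looping and delooping into statements on fullness. The second uses this translation to compute double centralizers.

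\subsection{Looping and delooping}

We use the following facts from \cite[Sections 2 and 3]{KZ22} and \cite{KZ24}. ``Pointed'' means $E_0$-monoidal.
\begin{itemize}
\item[(S1)] Separable $N$-categories form the symmetric fusion $(N+1)$-category $(N+1)\Vect$. They are locally semisimple, and a nonzero 1-morphism to a simple object extends to a condensation. The Yoneda functor identifies $\CX^\op$ with $\Fun(\CX,N\Vect)$, and $\Fun(\CX,\CY)\simeq\CX^\op\boxtimes\CY$.
\item[(S2)] If $\CX$ and $\CY$ are nonzero, or indecomposable, then so is $\CX\boxtimes\CY$ \cite[Proposition 2.1]{KZ24}, \cite[Lemma 3.49(1)]{KZ22}. A separable $\CU$ is invertible if and only if $\FZ_0(\CU)=\Fun(\CU,\CU)$ is trivial. In that case $\CX\simeq\Fun(\Fun(\CX,\CU),\CU)$ canonically \cite[Corollary 2.10, Proposition 4.23]{KZ24}.
\item[(S3)] $\Sigma$ is left adjoint to $\Omega$, $\Omega\Sigma\simeq\Id$, and both commute with $\boxtimes$. If $\CX$ is pointed and separable, then $\Omega^m\CX$ is $E_m$-multi-fusion. The functor $\Sigma\Omega\CX\to\CX$ is fully faithful, onto the condensates of finite direct sums of the base point.
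\item[(S4)] The $E_m$-centralizer of $F:\CA\to\CB$ is $\FZ_m(\CA,\CB)=\Omega^m\FZ_0(\Sigma^m\CA,\Sigma^m\CB)$, where $\FZ_0(\Sigma^m\CA,\Sigma^m\CB)$ is the functor category pointed by $\Sigma^mF$ \cite[Theorem 4.9]{KZ24}. The case $F=\Id_\CA$ is the $E_{m+1}$-monoidal center $\FZ_m(\CA)$.
\end{itemize}

\begin{prop} \label{prop:dual}
Let $F:\CX\to\CY$ be a functor between separable $N$-categories, $N\ge1$, and let $\CW$ be a nonzero separable $N$-category.
\begin{enumerate}
\item $F$ is $j$-full if and only if it is $j$-full as a 1-morphism of $(N+1)\Vect$, if and only if $F\boxtimes\Id_\CW$ is $j$-full.
\item Composites of $j$-full functors are $j$-full. $F$ is invertible if and only if it is $j$-full for all $j$.
\item $F$ is $j$-full if and only if $-\circ F:\Fun(\CY,\CW)\to\Fun(\CX,\CW)$ is $(N+1-j)$-full.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The object $N\Vect$ is a generator of $(N+1)\Vect$, and $-\boxtimes\CW$ is conservative. Apply Proposition \ref{prop:reflect}.

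(2) Both claims are clear for vector spaces, and we use induction on $N$. For $j=0$, a composite of conservative right adjoints is conservative. For $j\ge1$, pass to hom categories. If $F$ is $j$-full for all $j$, then it is fully faithful by induction. By (S1), every object of $\CY$ is a condensate of an object in the image. Since $\CX$ is condensation-complete, $F$ is invertible.

(3) By (1) we may take $\CW=N\Vect$. Then $-\circ F$ is identified with $(F^L)^\op$, because $\Hom(y,F-)\simeq\Hom(F^Ly,-)$. Passing to opposite categories does not affect $j$-fullness, as $\Hom(x,y)=0$ if and only if $\Hom(y,x)=0$. Apply Theorem \ref{thm:duality} to the 1-morphism $F^L$ of $(N+1)\Vect$.
\end{proof}

\begin{defn}
A functor between separable $N$-categories is {\em $m$-surjective} if it is $j$-full for all $j<m$, and {\em $m$-injective} if it is $j$-full for all $j>N+1-m$. For a pointed separable $N$-category $\CX$, let $e_\CX:N\Vect\to\CX$ be the functor that picks out the base point. We say that $\CX$ is {\em $m$-reduced} if $e_\CX$ is $m$-injective.
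\end{defn}

Proposition \ref{prop:dual}(3) exchanges $m$-surjective and $m$-injective functors. By definition, $\Omega$ takes $j$-full functors to $(j-1)$-full ones for $j\ge1$, so it preserves $m$-injectivity. A $1$-injective functor is a faithful one. For $2\le m\le N+2$, a pointed $m$-injective functor $F$ induces an equivalence $\Omega^{N+2-m}F$. For $m\ge N+2$ it is invertible.

\begin{lem} \label{lem:loop}
Let $F:\CX\to\CY$ be a pointed functor between separable $N$-categories, and let $1\le m\le N$.
\begin{enumerate}
\item $\Sigma^m\Omega^m\CX\to\CX$ is invertible if and only if $e_\CX$ is $m$-surjective.
\item If $e_\CX$ is $m$-surjective and $j\ge m$, then $F$ is $j$-full if and only if $\Omega^mF$ is $(j-m)$-full.
\item If $G$ is an $E_m$-monoidal functor between $E_m$-multi-fusion categories, then $\Sigma^mG$ is $m$-surjective. It is $m$-injective if and only if $G$ is.
\end{enumerate}
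\end{lem}
\begin{proof}
We first prove (2) for $m=1$, where the hypothesis says that the base point $x$ is a generator. By Lemma \ref{lem:unit}(2), $F$ is $j$-full if and only if $u_F$ is $(j-1)$-full in $\Fun(\CX,\CX)$. Evaluation at $x$ is conservative by Lemma \ref{lem:schur}(1). So by Proposition \ref{prop:reflect} the condition is that $\Hom(x,x)\to\Hom(x,F^RFx)$ be $(j-1)$-full. This functor is $\Omega F$.

Apply this repeatedly to $e_\CX$, noting that $\Omega e_\CX=e_{\Omega\CX}$. For $j<N$, we find that $e_\CX$ is $j$-full if and only if the base point of $\Omega^j\CX$ is a generator. By (S1) and (S3) this means $\Sigma\Omega^{j+1}\CX\simeq\Omega^j\CX$. This gives (1), and it allows us to iterate the case $m=1$ to get (2).

For $j<m$, the functor $\Omega^j\Sigma^mG=\Sigma^{m-j}G$ has a generator in its image, so it is $0$-full. Hence $\Sigma^mG$ is $j$-full. The remaining values of $j$ are covered by (2), and (3) follows.
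\end{proof}

\begin{rem} \label{rem:reduced}
Let $\CX$ be a pointed separable $n$-category. By Lemma \ref{lem:loop}(2), for $2\le m\le n+2$ it is $m$-reduced if and only if $\Omega^{n+2-m}\CX$ is trivial. For $m\ge n+2$ it is $m$-reduced if and only if it is trivial. In physical terms, there are no nontrivial operators of dimension $\le m-2$. Thus $2$-reduced means that the base point is simple, and $3$-reduced means that there are also no nontrivial line operators.
\end{rem}

\begin{defn}
An $E_m$-multi-fusion $n$-category $\CM$ is {\em nondegenerate} if $\Sigma^m\CM$ is an invertible separable $(n+m)$-category.
\end{defn}

For $m=1,2$ this agrees with the notions in \cite{KZ24}, by Propositions 3.4 and 3.18 there.

\begin{prop} \label{prop:remote}
Let $\CU$ be a pointed invertible separable $N$-category, $N\ge1$. Then $e_\CU$ is $j$-full if and only if it is $(N+1-j)$-full. In particular, $e_\CU$ is $m$-surjective if and only if $\CU$ is $m$-reduced, and every nondegenerate $E_m$-multi-fusion $n$-category is $m$-reduced.
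\end{prop}
\begin{proof}
Under $N\Vect\simeq\Fun(\CU,\CU)$, the functor $-\circ e_\CU:\Fun(\CU,\CU)\to\CU$ is $e_\CU$ itself. Apply Proposition \ref{prop:dual}(3), and Lemma \ref{lem:loop} for the last claim.
\end{proof}

\begin{rem}
That an $m$-reduced invertible category is an $m$-fold delooping is explained in \cite[Section IV]{JF22}, where the cases $m=2,3$ are Theorems 4 and 5. Johnson-Freyd and Reutter have announced a nondegenerate pairing between morphisms of complementary dimensions in a nondegenerate higher category \cite{Re22}. Proposition \ref{prop:remote} should be regarded as a qualitative form of their result.
\end{rem}

\subsection{Perfect pairings}

From now on $m\ge1$ and $N=n+m$, unless stated otherwise.

\begin{lem} \label{lem:forget}
Let $\CA\to\CB$ be an $E_m$-monoidal functor between $E_m$-multi-fusion $n$-categories with $\CB\ne0$. Then the canonical functor $\FZ_m(\CA,\CB)\to\CB$ is $m$-injective.
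\end{lem}
\begin{proof}
It is obtained by applying $\Omega^m$ to $-\circ e_{\Sigma^m\CA}:\Fun(\Sigma^m\CA,\Sigma^m\CB)\to\Sigma^m\CB$. This functor is $m$-injective because $e_{\Sigma^m\CA}$ is $m$-surjective.
\end{proof}

\begin{thm} \label{thm:double}
Let $F:\CA\to\CM$ be an $E_m$-monoidal functor between $E_m$-multi-fusion $n$-categories, where $\CM$ is nondegenerate. Put $\CA'=\FZ_m(\CA,\CM)$ and $\CA''=\FZ_m(\CA',\CM)$. In the canonical factorization $\CA\to\CA''\to\CM$ of $F$, the first functor is $(n+2-m)$-surjective and the second is $m$-injective. Moreover, the following are equivalent:
\begin{enumerate}
\item $F$ is $m$-injective.
\item $\Sigma^m\CA'\to\FZ_0(\Sigma^m\CA,\Sigma^m\CM)$ is invertible.
\item $\CA\to\CA''$ is invertible.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\CX=\Sigma^m\CA$, $\CU=\Sigma^m\CM$ and $\CT=\FZ_0(\CX,\CU)$. Let $\iota:\Sigma^m\CA'\to\CT$ be the functor in (2). By (S2) and (S4), $\CA\to\CA''$ is obtained by applying $\Omega^m$ to
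\begin{equation} \label{eqn:res}
\CX\simeq\Fun(\CT,\CU)\xrightarrow{-\circ\iota}\Fun(\Sigma^m\CA',\CU).
\end{equation}
Since $\Omega^m\iota$ is invertible, $\iota$ is $j$-full for $j\ge m$ by Lemma \ref{lem:loop}(2). So \eqref{eqn:res} is $j$-full for $j\le N+1-m=n+1$. Hence $\CA\to\CA''$ is $j$-full for $j\le n+1-m$. The functor $\CA''\to\CM$ is $m$-injective by Lemma \ref{lem:forget}.

$(1)\Leftrightarrow(2)$ Under $\CX\simeq\Fun(\CT,\CU)$, the functor $-\circ e_\CT$ is $\Sigma^mF$. So $e_\CT$ is $m$-surjective if and only if $\Sigma^mF$ is $m$-injective. By Lemma \ref{lem:loop}(1)(3), these two conditions are (2) and (1).

$(2)\Rightarrow(3)$ If $\iota$ is invertible, so is \eqref{eqn:res}.

$(3)\Rightarrow(1)$ In this case $F$ is identified with $\CA''\to\CM$.
\end{proof}

Following \cite{KZ24}, an $E_m$-monoidal functor $\CA\boxtimes\CB\to\CM$, where $m\ge0$, is called a {\em perfect pairing} if it induces equivalences $\CA\simeq\FZ_m(\CB,\CM)$ and $\CB\simeq\FZ_m(\CA,\CM)$.

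\begin{cor} \label{cor:pairing}
Let $\CA,\CB,\CM$ be $E_m$-multi-fusion $n$-categories with $\CM$ nondegenerate, and let $0\le k\le m$. An $E_m$-monoidal functor $\phi:\CA\boxtimes\CB\to\CM$ is a perfect pairing if and only if $\Sigma^k\phi$ is a perfect pairing of $E_{m-k}$-monoidal categories.
\end{cor}
\begin{proof}
It suffices to treat $k=m$, because that case also applies to $\Sigma^k\phi$. If $\Sigma^m\phi$ is perfect, so is $\phi$ by (S4). If $\phi$ is perfect, then $\CA\to\CM$ is $m$-injective by Lemma \ref{lem:forget}. Theorem \ref{thm:double} gives
$$\Sigma^m\CB\simeq\Sigma^m\FZ_m(\CA,\CM)\simeq\FZ_0(\Sigma^m\CA,\Sigma^m\CM).$$
The same holds with $\CA$ and $\CB$ exchanged.
\end{proof}

\begin{rem}
For $n=1$ and $m=2$, Theorem \ref{thm:double} says that the double centralizer is the fusion subcategory generated by the image of $F$, as in \cite{Mu03,DGNO10}. The double centralizer property for $m=1$ and indecomposable $\CA$ is \cite[Corollary 4.24]{KZ24}. Corollary \ref{cor:pairing} for $m=1,2$ corresponds to \cite[Propositions 4.21 and 4.26]{KZ24}.
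\end{rem}

\section{Center functors} \label{sec:center}

A center functor in the sense of \cite{KZ24} takes its values in nondegenerate categories. For $m\ge2$ the $E_m$-center is often degenerate. We first determine when it is nondegenerate, and then prove functoriality on this whole class.

\begin{thm} \label{thm:center}
For a nonzero $E_m$-multi-fusion $n$-category $\CA$, the following are equivalent:
\begin{enumerate}
\item $\FZ_m(\CA)$ is $(m+1)$-reduced.
\item $\Sigma^m\FZ_m(\CA)\to\FZ_0(\Sigma^m\CA)$ is invertible.
\item $\FZ_m(\CA)$ is a nondegenerate $E_{m+1}$-multi-fusion $n$-category.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\CU$ be $(N+1)\Vect$, pointed by the generator $\Sigma^m\CA$. It is an invertible separable $(N+1)$-category with $\Omega\CU=\FZ_0(\Sigma^m\CA)$ and $\Omega^{m+1}\CU=\FZ_m(\CA)$. Since $\Sigma\Omega\CU\simeq\CU$, condition (2) says that $\Sigma^{m+1}\FZ_m(\CA)\to\CU$ is invertible. This gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is Proposition \ref{prop:remote}.

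$(1)\Rightarrow(2)$ Suppose that $m\le n+1$. Then $\Omega^{n+2}\CU=\Omega^{n+1-m}\FZ_m(\CA)$ is trivial, so $\CU$ is $(m+1)$-reduced by Remark \ref{rem:reduced}. Proposition \ref{prop:remote} and Lemma \ref{lem:loop}(1) give (2). Suppose that $m\ge n+2$. Then $\FZ_m(\CA)$ is trivial, and $\FZ_m(\CA)\simeq\CA$ by Lemma \ref{lem:forget}. So $\CA$ is trivial and (2) holds.
\end{proof}

\begin{cor} \label{cor:nondeg}
An $E_m$-multi-fusion $n$-category $\CA$ is nondegenerate if and only if $\FZ_m(\CA)$ is trivial.
\end{cor}
\begin{proof}
By (S2), $\CA$ is nondegenerate if and only if $\FZ_0(\Sigma^m\CA)$ is trivial. This implies that $\FZ_m(\CA)$ is trivial. The converse is $(1)\Rightarrow(2)$ of Theorem \ref{thm:center}.
\end{proof}

\begin{defn}
We call $\CA$ {\em $E_m$-indecomposable} if it satisfies the conditions of Theorem \ref{thm:center}.
\end{defn}

\begin{exam}
For $m=1$, condition (1) says that $\Sigma\CA$ is indecomposable, so we recover the indecomposable multi-fusion $n$-categories. For $2\le m\le n$, the functor $\Omega^{n+1-m}\FZ_m(\CA)\to\Omega^{n+1-m}\CA$ is fully faithful by Lemma \ref{lem:forget}. Hence every $(m+1)$-reduced $\CA$ is $E_m$-indecomposable. An example is $n\Vect_G$ for a finite abelian group $G$.
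\end{exam}

Let $E_m\Fus_n^\ind$ be the following 1-category. Its objects are the $E_m$-indecomposable $E_m$-multi-fusion $n$-categories. A morphism $\CA\to\CB$ is an equivalence class of $m$-surjective functors $\Sigma^m\CA\to\Sigma^m\CB$, not necessarily pointed. Every $E_m$-monoidal functor gives a morphism by Lemma \ref{lem:loop}(3), and so does every equivalence $\Sigma^m\CA\simeq\Sigma^m\CB$. For $m=1$ the morphisms are the nonzero separable bimodules.

Let $E_{m+1}\Fus_n^\cl$ be the 1-category of nondegenerate $E_{m+1}$-fusion $n$-categories, with the following morphisms. A morphism $\CP\to\CQ$ is an equivalence class of {\em closed bimodules}, that is, of $E_m$-multi-fusion $n$-categories $\CN$ with an $E_{m+1}$-monoidal equivalence $\CQ\boxtimes\CP^{\op(-m)}\simeq\FZ_m(\CN)$. Composition is the relative tensor product. Both categories are symmetric monoidal under $\boxtimes$.

\begin{thm} \label{thm:functor}
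The composition in $E_{m+1}\Fus_n^\cl$ is well defined, and the rules $\CA\mapsto\FZ_m(\CA)$ and $F\mapsto\FZ_m(F):=\Omega^m(\Fun(\Sigma^m\CA,\Sigma^m\CB),F)$ give a symmetric monoidal functor
$$\FZ_m:E_m\Fus_n^\ind\to E_{m+1}\Fus_n^\cl.$$
In particular, $\FZ_m(G)\boxtimes_{\FZ_m(\CB)}\FZ_m(F)\simeq\FZ_m(G\circ F)$ for morphisms $\CA\xrightarrow{F}\CB\xrightarrow{G}\CC$.
\end{thm}
\begin{proof}
A separable bimodule $\CW$ over nondegenerate fusion $N$-categories is called closed if the two actions identify their tensor product with $\FZ_0(\CW)$. Such bimodules are stable under relative tensor products \cite[Corollary 3.10]{KZ24}. An $E_m$-multi-fusion bimodule $\CN$ is closed if and only if $\Sigma^m\CN$ is a closed $\Sigma^m\CQ$-$\Sigma^m\CP$-bimodule. One direction is Theorem \ref{thm:center} for $\CN$, and the other follows by applying $\Omega^m$. As a symmetric monoidal left adjoint, $\Sigma^m$ preserves relative tensor products. So the composition is well defined.

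Put $\CX=\Sigma^m\CA$, $\CY=\Sigma^m\CB$ and $\CW=\Sigma^m\CC$. The base point $F$ of $\Fun(\CX,\CY)$ is picked out by
$$N\Vect\to\Fun(\CX,\CX)\xrightarrow{F\circ-}\Fun(\CX,\CY).$$
The first functor is $m$-surjective by Theorem \ref{thm:center}. The second is $\Id_{\CX^\op}\boxtimes F$, so it is $m$-surjective too. Therefore
\begin{equation} \label{eqn:deloop}
\Sigma^m\FZ_m(F)\simeq(\Fun(\CX,\CY),F).
\end{equation}
The $E_0$-center is a functor \cite[Theorem 3.12]{KZ24}. That is, $\Fun(\CX,\CY)$ is a closed $\FZ_0(\CY)$-$\FZ_0(\CX)$-bimodule, and composition induces a bimodule equivalence
$$\Fun(\CY,\CW)\boxtimes_{\FZ_0(\CY)}\Fun(\CX,\CY)\simeq\Fun(\CX,\CW)$$
that sends $G\boxtimes F$ to $G\circ F$. By \eqref{eqn:deloop}, $\FZ_m(F)$ is closed and this equivalence is the $m$-fold delooping of the asserted one. Identities are preserved by definition. Tensor products are preserved because $\Sigma$, $\Omega$ and $\Fun$ are compatible with $\boxtimes$.
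\end{proof}

\begin{rem}
Theorem \ref{thm:functor} for $m=1$ is \cite[Theorem 3.26]{KZ24}, whose reduction to the $E_0$-center we have followed. Corollary \ref{cor:nondeg} for $m=1,2$ is in \cite{JF22,KZ24}.
\end{rem}

\section{Modular extensions} \label{sec:mext}

In this section we classify modular extensions for all $m\ge2$. We compare them with $E_0$-modular extensions, and the main task is to decide which of the latter are $m$-fold deloopings.

Let $\CE$ be an $E_{m+1}$-fusion $n$-category. Let $\CA$ be an $E_m$-fusion $n$-category over $\CE^{\op(-m)}$, that is, one equipped with an $E_{m+1}$-monoidal functor $\psi:\CE^{\op(-m)}\to\FZ_m(\CA)$. This gives an $E_m$-monoidal action $\CA\boxtimes\CE\to\CA$.

\begin{defn}
An {\em $E_m$-modular extension} of $\CA$ is an $E_m$-monoidal functor $\CA\to\CM$ to a nondegenerate $E_m$-fusion $n$-category such that $\CA\boxtimes\CE\to\CA\to\CM$ is a perfect pairing. Extensions are considered up to $E_m$-monoidal equivalence under $\CA$.
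\end{defn}

Put $\CX=\Sigma^m\CA$ and $\CR=\Sigma^m\CE$. Then $\CR$ is a fusion $N$-category, and $\psi$ deloops to a monoidal functor $\CR^\rev\to\FZ_0(\CX)$. An {\em $E_0$-modular extension} of $\CX$ is a pointed functor $\CX\to\CU$ to an invertible separable $N$-category such that $\CX\boxtimes\CR\to\CX\to\CU$ is a perfect pairing. By \cite[Theorem 4.30]{KZ24}, these are in bijection, up to equivalence, with the monoidal equivalences
\begin{equation} \label{eqn:e0}
\FZ_0(\CR)^\rev\simeq\FZ_0(\CX)
\end{equation}
whose restriction to $\CR^\rev$ is equivalent to $\Sigma^m\psi$.

\begin{thm} \label{thm:mext}
Let $m\ge2$. If $\CE$ is not $m$-reduced, then $\CA$ has no $E_m$-modular extension. If $\CE$ is $m$-reduced, then there are bijections between the equivalence classes of:
\begin{enumerate}
\item[$(a)$] $E_m$-modular extensions of $\CA$;
\item[$(b)$] $E_0$-modular extensions of $\Sigma^m\CA$;
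\item[$(c)$] $E_m$-monoidal equivalences $\FZ_{m-1}(\Sigma\CE)^{\op(1-m)}\simeq\FZ_{m-1}(\Sigma\CA)$ whose restriction to $(\Sigma\CE)^{\op(1-m)}$ is equivalent to $\Sigma\psi$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $d=\max(0,n+2-m)$. A pointed separable $n$-category is $m$-reduced if and only if its $d$-fold looping is trivial, and $\Omega^d$ inverts $m$-injective functors.

Let $\CM$ be an $E_m$-modular extension. Then $\CE\simeq\FZ_m(\CA,\CM)\to\CM$ is $m$-injective by Lemma \ref{lem:forget}, and $\CM$ is $m$-reduced by Proposition \ref{prop:remote}. So $\Omega^d\CE\simeq\Omega^d\CM$ is trivial. This proves the first claim. Assume from now on that $\CE$ is $m$-reduced.

$(a)\Leftrightarrow(b)$ By Corollary \ref{cor:pairing}, $\Sigma^m$ takes $E_m$-modular extensions to $E_0$-modular extensions. It is injective on equivalence classes because $\Omega^m\Sigma^m\simeq\Id$. Let $\CU$ be an $E_0$-modular extension. Its base point is picked out by
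$$e_\CU:N\Vect\xrightarrow{e_\CR}\CR\simeq\Fun(\CX,\CU)\xrightarrow{-\circ e_\CX}\CU.$$
Here $e_\CR=\Sigma^me_\CE$ is $m$-injective by Lemma \ref{lem:loop}(3). The last functor is $m$-injective because $e_\CX$ is $m$-surjective. So $\CU$ is $m$-reduced. By Proposition \ref{prop:remote} and Lemma \ref{lem:loop}(1), $\CU\simeq\Sigma^m\CM$ with $\CM=\Omega^m\CU$. The category $\CM$ is nondegenerate, and its unit is simple because $m\ge2$. By Corollary \ref{cor:pairing}, $\CA\to\CM$ is an $E_m$-modular extension, and it deloops to the given one.

$(b)\Leftrightarrow(c)$ We claim that the $(n+1)$-category $\FZ_{m-1}(\Sigma\CE)$ is $m$-reduced. For $m>n+2$ this holds because $\CE$ is trivial. For $m\le n+2$, Lemma \ref{lem:forget} shows that
$$\Omega^{d+1}\FZ_{m-1}(\Sigma\CE)=\Omega^d\FZ_m(\CE)\simeq\Omega^d\CE$$
is trivial, as claimed. Theorem \ref{thm:center}, applied to $\Sigma\CE$ as an $E_{m-1}$-fusion category, now gives $\FZ_0(\CR)\simeq\Sigma^{m-1}\FZ_{m-1}(\Sigma\CE)$.

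Applying $\Omega^{m-1}$ to an equivalence \eqref{eqn:e0} produces an equivalence as in $(c)$. So if $(c)$ is empty, then $(b)$ is empty. If $(c)$ is nonempty, then $\FZ_{m-1}(\Sigma\CA)$ is $m$-reduced as well, whence $\FZ_0(\CX)\simeq\Sigma^{m-1}\FZ_{m-1}(\Sigma\CA)$. In this case $\Omega^{m-1}$ and $\Sigma^{m-1}$ are inverse bijections between the equivalences \eqref{eqn:e0} and those in $(c)$.
\end{proof}

\begin{exam}
Take $\CA=\CE^{\op(1-m)}$ with its canonical structure over $\CE^{\op(-m)}$. Then $\CX=\CR^\op$ has the $E_0$-modular extension given by evaluation $\CR^\op\boxtimes\CR\to N\Vect$ \cite[Example 4.29]{KZ24}. So $(b)$ and $(c)$ are nonempty for every $\CE$, while $(a)$ is nonempty exactly when $\CE$ is $m$-reduced. Thus the bijection holds for all $\CA$ if and only if $\CE$ is $m$-reduced.

For instance, it fails for $\CE=n\Rep G$ when $G$ is a nontrivial finite group, $n\ge1$ and $m\ge3$. It holds for $\CE=\Sigma^{n+1-m}((m-1)\Vect_G)$ when $G$ is finite abelian and $n\ge m-1$.
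\end{exam}

\begin{rem}
For $m=2$ every $\CE$ is $m$-reduced, and Theorem \ref{thm:mext} is \cite[Corollary 4.39]{KZ24}. The case $m=2$, $n=1$ is due independently to \cite{JFR24}. As in that case, the theorem reduces the existence of an extension to the existence of an equivalence of centers. It does not assert that one exists.
\end{rem}

\section{Chiral categories} \label{sec:chiral}

In this section we construct nontrivial invertible separable $(2n+1)$-categories for every odd $n$. They are deloopings of higher analogues of abelian Chern-Simons theory. To prove nontriviality, we show that a trivialization would force the number of $n$-dimensional operators to be a square.

Fix an odd $n\ge1$. A {\em component} of a separable category is an indecomposable direct summand.

\begin{defn}
Let $p$ be a prime. An $E_{n+1}$-fusion $n$-category $\CM$ is {\em of type $p$} if $\Omega\CM$ is trivial and $\CM$ has exactly $p$ components, each containing an invertible object.
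\end{defn}

In this case the unit component is $n\Vect$, and the tensor product makes the set of components into a group $\pi_0\CM\simeq\Z_p$.

\begin{lem} \label{lem:exist}
For every odd prime $p$ there is a nondegenerate $E_{n+1}$-fusion $n$-category of type $p$.
\end{lem}
\begin{proof}
Let $P$ be the homotopy fiber of the cup square $x^2:K(\Z_p,n+1)\to K(\Z_p,2n+2)$. Its nonzero homotopy groups are $\pi_{n+1}P=\pi_{2n+1}P=\Z_p$. Let $\gamma\in\pi_{n+1}P$ satisfy $x(\gamma)=1$. The Whitehead product $[\gamma,\gamma]$ is nonzero. Otherwise there would be a map $S^{n+1}\times S^{n+1}\to P$ pulling $x$ back to the sum $a+b$ of the two generators. But $x^2=0$ on $P$, while $(a+b)^2=2ab\ne0$ because $n+1$ is even.

The iterated loop space $\CG=\Omega^{n+1}P$ is a finite $(n+1)$-group with an $E_{n+1}$-structure. By \cite[Remark 5.4, Corollary 5.10]{KZ24}, its linearization $n\Vect_\CG$ is an $E_{n+1}$-monoidal multi-fusion $n$-category, with underlying category $\bigoplus_{g\in\pi_0\CG}\Sigma^n\C[\pi_n\CG]$. A separable $E_{n+1}$-monoidal $n$-category with duals is $E_{n+1}$-multi-fusion \cite[Theorem 3.35]{KZ22}, so this holds for $n\Vect_\CG$. Being braided, it splits as a product indexed by the characters of $\pi_n\CG=\Z_p$. Let $\CM$ be the factor of a faithful character. It is of type $p$.

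Let $\CM^\times$ be the groupoid of invertible objects of $\CM$. The functor $\CG\to\CM^\times$ deloops to a map $P\to B^{n+1}\CM^\times$ that is injective on $\pi_{2n+1}$. Hence $B^{n+1}\CM^\times$ has a nonzero Whitehead product, and it is not a loop space.

By Lemma \ref{lem:forget}, $\FZ_{n+1}(\CM)\to\CM$ is fully faithful. Its image is a sum of components, indexed by a subgroup of $\Z_p$. If the image were all of $\CM$, then the $E_{n+1}$-structure of $\CM$ would extend to an $E_{n+2}$-structure, and $B^{n+1}\CM^\times$ would be a loop space. So $\FZ_{n+1}(\CM)$ is trivial. Apply Corollary \ref{cor:nondeg}.
\end{proof}

\begin{prop} \label{prop:square}
Let $\CM=\CM_1\boxtimes\cdots\boxtimes\CM_s$ with $s\ge1$, where $\CM_i$ is nondegenerate of type $p_i$ and the primes $p_i$ are distinct. Then $\Sigma^{n+1}\CM\not\simeq(2n+1)\Vect$.
\end{prop}
\begin{proof}
Suppose that there is an equivalence. It sends the base point to a nonzero separable $2n$-category $\CX$ with $\FZ_0(\CX)\simeq\Sigma^n\CM$. Point $\CX$ by a simple object and put
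$$\CE=\Omega^{n+1}\CX,\qquad\CY=\Sigma^{n+1}\CE.$$
Here $\CE$ is an $E_{n+1}$-fusion $(n-1)$-category. By Lemma \ref{lem:forget} it is equivalent to $\FZ_{n+1}(\CE)$, so it is $E_{n+2}$-monoidal and $\CY$ is monoidal. Let $\iota:\CY\to\CX$ be the canonical functor. Put $\CT=(\Fun(\CY,\CX),\iota)$ and $\CD=\Omega^n\CT$. There are pointed functors
$$\rho:\FZ_0(\CX)\to\CT,\quad G\mapsto G\circ\iota,\qquad\qquad\lambda:\CY\to\CT,\quad y\mapsto\iota(y\otimes-).$$

By Lemma \ref{lem:loop}(2), $\iota$ is $j$-full for $j\ge n+1$. So $\rho$ is $j$-full for $j\le n$ by Proposition \ref{prop:dual}(3). It follows that $e_\CT=\rho\circ e_{\Sigma^n\CM}$ is $n$-surjective, that is, $\CT\simeq\Sigma^n\CD$. It also follows that $\Omega^n\rho:\CM\to\CD$ is $0$-full.

The functor $-\circ e_\CY:\CT\to\CX$ is $(n+1)$-injective, so $\Omega^{n+1}$ inverts it. Its composite with $\lambda$ is $\iota$. Hence $\Omega^{n+1}\lambda:\CE\to\Omega\CD$ is invertible. In particular, the unit of $\CD$ is simple.

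For each $g\in\pi_0\CM=\bigoplus_i\Z_{p_i}$, choose an invertible object $a_g$ in that component. Its image $b_g\in\CD$ is invertible, hence simple. The $g$ for which $b_g$ lies in the unit component form a subgroup $L$, and $b_g,b_h$ lie in the same component if and only if $g-h\in L$. Every component of $\CD$ contains some $b_g$, because $\Omega^n\rho$ is $0$-full. Since the primes are distinct, $L$ has a complement $\bigoplus_{i\in S}\Z_{p_i}$. Put $\CM'=\boxtimes_{i\in S}\CM_i$, and choose $a_g\in\CM'$ for $g\in\pi_0\CM'$.

Consider the pointed functor
$$\mu:\Sigma^n\CM'\boxtimes\CY\to\CT,\qquad G\boxtimes y\mapsto G\circ\lambda(y).$$
It is the $n$-fold delooping of a monoidal functor $H:\CM'\boxtimes\Sigma\CE\to\CD$. The objects $a_g\boxtimes\mathbf1$ with $g\in\pi_0\CM'$ generate the source, and their images $b_g$ generate the target. So $H$ is $0$-full. The functor
$$\Hom(a_g\boxtimes\mathbf1,a_h\boxtimes\mathbf1)\to\Hom(b_g,b_h)$$
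is identified with the equivalence $\CE\to\Omega\CD$ if $g=h$, and both sides vanish if $g\ne h$. Apply Lemma \ref{lem:loop}(2) with $m=1$ and the base point $\bigoplus_ga_g\boxtimes\mathbf1$. It shows that $H$ is $j$-full for all $j\ge1$. Thus $H$ and $\mu$ are invertible, and
\begin{equation} \label{eqn:split}
\CY^\op\boxtimes\CX\simeq\Sigma^n\CM'\boxtimes\CY.
\end{equation}

For a nonzero separable $2n$-category $\CW$, let $r(\CW)\ge1$ be the number of components of $\Omega^n\FZ_0(\CW)$. By (S2) and (S3), $r$ is multiplicative under $\boxtimes$. Also $r(\CW^\op)=r(\CW)$, because $\FZ_0(\CW^\op)\simeq\FZ_0(\CW)^\rev$. We have $r(\CX)=p_1\cdots p_s$. The fusion category $\Sigma^n\CM'$ is nondegenerate, so
$$\FZ_0(\Sigma^n\CM')\simeq\Sigma^n\CM'\boxtimes(\Sigma^n\CM')^\rev$$
by \cite[Proposition 3.4]{KZ24}, and $r(\Sigma^n\CM')=|\pi_0\CM'|^2$. Applying $r$ to \eqref{eqn:split} and cancelling $r(\CY)$ gives $p_1\cdots p_s=|\pi_0\CM'|^2$. This is impossible.
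\end{proof}

\begin{thm} \label{thm:chiral}
For every $k\ge1$ there are infinitely many pairwise inequivalent invertible separable $(4k-1)$-categories.
\end{thm}
\begin{proof}
Let $n=2k-1$. For each odd prime $p$, let $\CM_p$ be given by Lemma \ref{lem:exist}. The inverse of $\Sigma^{n+1}\CM_q$ is its opposite $\Sigma^{n+1}(\CM_q^{\op(-n)})$, and $\CM_q^{\op(-n)}$ is again nondegenerate of type $q$. For $p\ne q$, Proposition \ref{prop:square} applied to $\CM_p\boxtimes\CM_q^{\op(-n)}$ gives $\Sigma^{n+1}\CM_p\not\simeq\Sigma^{n+1}\CM_q$.
\end{proof}

\begin{cor}
The center functor $\FZ_1:E_1\Fus_n^\ind\to E_2\Fus_n^\cl$ is not essentially surjective for $n\equiv1$, not full for $n\equiv2$, and not faithful for $n\equiv3\pmod4$.
\end{cor}
\begin{proof}
By \cite[Proposition 3.13 and the proof of Theorem 3.26]{KZ24}, $\FZ_1$ is essentially surjective, full or faithful if and only if every invertible separable $N$-category is trivial for $N=n+2$, $n+1$ or $n$, respectively.
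\end{proof}

\begin{rem}
The case $k=1$ of Theorem \ref{thm:chiral} is in \cite{DMNO13}. Passing from $\CX$ to $\Fun(\CY,\CX)$ takes the place of condensing the low-dimensional operators, a strategy used in \cite{LKW18,JF22,JFY22}. Johnson-Freyd and Reutter have announced a description of the higher algebraic closure of $n\Vect$ in the spirit of surgery theory \cite{JF21}, in the light of which Theorem \ref{thm:chiral} is expected. We know of no earlier written proof for $k\ge2$.
\end{rem}

\begin{rem}
We expect that nontrivial invertible separable $N$-categories exist for every $N\ge3$, so that $\FZ_1$ is fully faithful only for $n\le1$. We have not proved this. The argument above counts operators in the middle dimension, and it gives no information when $N\not\equiv3\pmod4$.
\end{rem}

\end{document}
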